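\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{Which Diffusions Satisfy a Harnack Inequality Without Time Gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35R11, 35K55, 31E05}
\keywords{Harnack inequality, waiting time, doubly nonlinear, nonlocal, metric measure space}

\begin{document}

\begin{abstract}
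We give necessary and sufficient conditions for $\partial_tu^q=\mathcal Lu$ to satisfy a Harnack inequality without time gap, where $\mathcal L$ is a local, nonlocal or mixed operator of $p$-Laplace type, with an arbitrary symmetric jump measure, on a doubling geodesic space. The set of admissible exponents $q$ is always $\emptyset$, $(p-1,q_*)$ or $(0,q_*)$, with an explicit $q_*$. Thus fast diffusion and jumps of fractional type are the only two mechanisms that remove the waiting time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the time geometry of Harnack inequalities for nonnegative solutions of
\begin{equation}\label{PDE}
\partial_tu^q-\mathcal Lu=0,\qquad q>0,
\end{equation}
where $p>1$ and $-\mathcal L$ is the derivative of $\frac1p\E$, with
\begin{equation}\label{energy}
\E(f)=\int_X|Df|^p\dd\mu+\iint_{X\times X}|f(x)-f(y)|^p\dd J(x,y).
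\end{equation}
Here $(X,d)$ is a complete unbounded geodesic space, $\mu$ is a doubling measure, $D$ is a gradient and $J$ is a symmetric measure, possibly singular. Either term in \eqref{energy} may be absent. Precise definitions are given in Section~\ref{sec2}.

Parabolic Harnack inequalities usually require a waiting time between the supremum and the infimum. Two exceptions are known in $\R^N$. For the $p$-Laplacian, no waiting time is needed if $p-1<q<\frac{N(p-1)}{(N-p)_+}$, see \cite{DK,DGV,BDGLS}, although it is needed for $q\le p-1$. For kernels comparable to $|x-y|^{-N-sp}$, Cassanello, De Filippis and Stanko \cite{CDS} recently removed it in the whole range $0<q<\frac{N(p-1)}{(N-sp)_+}$. We prove that these two patterns are the only possible ones, and we determine which operators follow each of them.

To measure time we fix a \emph{scale function}, that is, a positive function $\phi$ on balls such that, for some $0<\sigma_1\le\sigma_2$,
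\begin{equation}\label{scale}
C^{-1}\Big(\frac Rr\Big)^{\sigma_1}\le\frac{\phi(B(x,R))}{\phi(B(y,r))}\le C\Big(\frac Rr\Big)^{\sigma_2}\qquad\text{if }r\le R\text{ and }d(x,y)\le R.
\end{equation}
In the two examples above, $\phi=r^p$ and $\phi=r^{sp}$. Throughout, suprema and infima are essential ones, and
\[
\gamma:=q+1-p.
\]
The Harnack inequality without time gap is the following property.
\begin{itemize}
\item[(H)] There is $A\ge2$ such that for every ball $B$, every $k>0$, and every nonnegative solution $u$ in $AB\times[t_o-A\theta,t_o]$, where $\theta=k^\gamma\phi(B)$,
\[
\inf_Bu(\cdot,t_o)<k\quad\Longrightarrow\quad\sup_Bu(\cdot,t)\le Ak\quad\text{for all }t\in[t_o-\theta/A,t_o].
\]
\end{itemize}
Suppose that $u$ is continuous, $B$ is centered at $x_o$, and $u_o=u(x_o,t_o)>0$. Using (H) at time $t_o$ with $k=2u_o$, and at later times with $k=u_o/(2A)$, we obtain the form stated in \cite{CDS}:
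\[
\sup_{B\times(t_o-cu_o^\gamma\phi(B),\,t_o)}u\le4A^2\inf_{B\times(t_o,\,t_o+cu_o^\gamma\phi(B))}u .
\]

Let $\E_U$ be the energy \eqref{energy} with $X$ replaced by $U$, let $f_B$ be the mean of $f$ over $B$, and define the measure $\Gamma(\zeta)$ by
\[
\int w\dd\Gamma(\zeta)=\int w|D\zeta|^p\dd\mu+\iint w(x)|\zeta(x)-\zeta(y)|^p\dd J.
\]
We consider three conditions, with constants independent of the ball $B$ and of $f$.
\begin{itemize}
\item[(PI)] \emph{Poincar\'e inequality:} $\int_B|f-f_B|^p\dd\mu\le C\phi(B)\,\E_{\Lambda_1B}(f)$.
\item[(CS)] \emph{Cutoff Sobolev inequality:} there is $\zeta$ of finite energy with $\one_B\le\zeta\le\one_{\Lambda_2B}$ such that, for all bounded $f$ of finite energy,
\[
\int_{2\Lambda_2B}|f|^p\dd\Gamma(\zeta)\le C\E_{2\Lambda_2B}(f)+\frac C{\phi(B)}\int_{2\Lambda_2B}|f|^p\dd\mu.
\]
\item[(J)] \emph{Regular jumps:} $J$ has a density $K$ with respect to $\mu\otimes\mu$, and
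\[
K(x,y)\approx\frac{\omega(B_{xy})}{\mu(B_{xy})\phi(B_{xy})},\qquad B_{xy}:=B(x,d(x,y)).
\]
Here $0\le\omega\le1$ is a function on balls such that $\omega(B')\le C\omega(B)$ whenever $B$ and $B'$ intersect and their radii differ by a factor at most $2$.
\end{itemize}
The function $\omega$ measures the share of the diffusion at a given scale that is due to jumps of that size. Local operators have $\omega\equiv0$, and the fractional $p$-Laplacian has $\omega\equiv1$. Finally, let $\kappa_*>0$ be the supremum of all $\kappa$ for which
\begin{equation}\label{kappa}
\frac{\phi(B(x,r))}{\phi(B(x,R))}\le C_\kappa\Big(\frac{\mu(B(x,r))}{\mu(B(x,R))}\Big)^\kappa\qquad\text{for all }x\in X,\ r\le R,
\end{equation}
and set
\[
q_*:=\frac{p-1}{(1-\kappa_*)_+}\in(p-1,\infty].
\]

\begin{theorem}[Classification]\label{main}
Let $\QQ$ be the set of all $q>0$ for which \eqref{PDE} satisfies {\rm(H)}.
\begin{enumerate}
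\item[(i)] If one of {\rm(PI)}, {\rm(CS)}, {\rm(J)} fails, then $\QQ=\emptyset$.
\item[(ii)] If all three hold and $\inf\omega=0$, then $\QQ=(p-1,q_*)$.
\item[(iii)] If all three hold and $\inf\omega>0$, then $\QQ=(0,q_*)$.
\end{enumerate}
For $q\in\QQ$, property {\rm(H)} also holds when the operator carries uniformly elliptic coefficients that are measurable in space and time. The constant $A$ depends only on $p$, $q$, the ellipticity, the doubling constant and the constants in the conditions above. For $q>p-1$ it does not depend on $\inf\omega$.
\end{theorem}

In particular, (H) is stable under bounded perturbations of the energy. Moreover, if it holds for a single $q\le p-1$, then it holds for every $q<q_*$.

One may also ask when the bound extends beyond $t_o$. We say that \eqref{PDE} is \emph{time-insensitive} if (H) holds and its conclusion remains true for each $t\in[t_o,t_o+\theta/A]$ up to which $u$ is a solution. In \cite{CDS} this was disproved for one specially built kernel; see also \cite{LW} for the linear case. In fact every nonzero jump measure is an obstruction.

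\begin{theorem}[Time-insensitivity forces locality]\label{second}
Equation \eqref{PDE} is time-insensitive if and only if $J=0$, {\rm(PI)} and {\rm(CS)} hold, and $p-1<q<q_*$.
\end{theorem}

For translation invariant operators the conditions can be read off from the L\'evy measure.

\begin{corollary}[L\'evy-type operators]\label{levy}
Let $a\ge0$, let $\pi$ be a symmetric measure on $\R^N\setminus\{0\}$, and let
\[
\E(f)=a\int|\nabla f|^p\dd x+\iint|f(x+z)-f(x)|^p\dd\pi(z)\dd x,\qquad
\frac1{\phi(r)}=\frac a{r^p}+\int\min\Big\{1,\frac{|z|^p}{r^p}\Big\}\dd\pi(z).
\]
Assume that $\phi$ is a scale function, let $\sigma$ be the supremum of the exponents $\sigma_1$ allowed in \eqref{scale}, and put $q_*=\frac{N(p-1)}{(N-\sigma)_+}$. Then $\QQ\neq\emptyset$ if and only if $\dd\pi\approx j(|z|)\dd z$ for some $j\ge0$ with $j(r')\approx j(r)$ whenever $r\le r'\le2r$. In that case $\QQ=(0,q_*)$ if $\inf_rr^Nj(r)\phi(r)>0$, and $\QQ=(p-1,q_*)$ otherwise.
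\end{corollary}

\begin{remark}[Examples]
Let $0<s<1$ and $q_s=\frac{N(p-1)}{(N-sp)_+}$.
\begin{enumerate}
\item[(a)] For the mixed operator $\Delta_p-(-\Delta_p)^s$ we have $\QQ=(p-1,q_s)$.
\item[(b)] For the kernel $|z|^{-N-sp}(1+|z|)^{-b}$ we have $\QQ=(0,q_s)$ if $0\le b<p-sp$, and $\QQ=(p-1,q_s)$ if $b\ge p-sp$. The case $b=0$ contains \cite[Theorem~1.1]{CDS}.
\item[(c)] If the fractional kernel is truncated, exponentially tempered, or set to zero on an open double cone, then $\QQ=\emptyset$.
\item[(d)] On any space $X$ as above, $K\approx\mu(B_{xy})^{-1}d(x,y)^{-sp}$, $D=0$ and $\phi=r^{sp}$ give $\QQ=(0,q_*)$. Here (PI) follows from Jensen's inequality, and Lipschitz cutoffs satisfy (CS).
\end{enumerate}
\end{remark}

We now describe the proofs. For necessity, the main observation is that solutions of $\mathcal LF=\lambda F^q$ generate ancient solutions of \eqref{PDE}. Hence (H) gives an elliptic Harnack inequality that is \emph{uniform in $\lambda$}. Letting $\lambda\to\infty$ yields (J), and $\lambda\approx1/\phi(B)$ yields (CS). The remaining conditions come from following the mass of solutions that start from characteristic functions.

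For sufficiency, the tail is controlled by moving levels, a device taken from Liao \cite{Liao} and \cite{CDS}; see also \cite{KW}. When $q\le p-1$ we follow the scheme of those papers. When $q>p-1$, the argument of \cite{CDS} uses a comparison principle and the lower bound on the kernel, and we have neither. We replace them by a persistence estimate on large balls and an iteration over truncation heights, which shows that mass cannot remain concentrated. Both rest on testing with negative powers, as in Moser's method. The expansion of positivity adapts the change of variables of DiBenedetto, Gianazza and Vespri \cite{DGV}.

Let us finally place the results in the literature. Characterizations of the Harnack inequality \emph{with} waiting time go back to Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC}. Cutoff Sobolev inequalities were introduced by Barlow and Bass \cite{BB}, and their construction from resolvents appears in \cite{AB}. For their relation to capacity bounds, see \cite{EB,Mur}. Linear jump processes were treated by Barlow, Bass and Kumagai \cite{BBK}, who extracted a condition on the kernel from short pulses of exterior data, and by Chen, Kumagai and Wang \cite{CKW1,CKW2}. There the usual Harnack inequality does not imply a lower bound on the kernel. Theorem~\ref{main} shows that removing the gap does. For local doubly nonlinear equations with $q\le p-1$, characterizations with waiting time are due to Elenius and Kinnunen \cite{EK} and Elenius \cite{El}. For kernels comparable to the fractional one, Prasad \cite{Pr} proved a Harnack inequality without gap when $q=1$ and $p>2$, and related estimates appear in \cite{Liao,SSY1,SSY2}. We are not aware of earlier necessary and sufficient conditions for (H), even for linear equations.

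Section~\ref{sec2} contains the setting and the basic tools, and Section~\ref{sec3} the positivity estimates. Sufficiency is proved in Section~\ref{sec4} and necessity in Section~\ref{sec5}. Theorem~\ref{second} and Corollary~\ref{levy} are proved in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection*{Notation}
Balls are open and come with a center and a radius. The space $X$ is proper. If $B$ has radius $r$, then $B\setminus\frac12B$ contains a ball of radius $r/4$. Hence
\begin{equation}\label{annulus}
\mu(B\setminus\tfrac12B)\ge c\,\mu(B),
\end{equation}
and $\mu(RB)/\mu(B)$ lies, up to constants, between two positive powers of $R\ge1$. We write $|E|$ for the measure $\mu\otimes\mathrm dt$ of a space-time set, and $[a]^{p-1}=|a|^{p-2}a$. The constants $C,c$ and the exponent $m$ are positive and may change from line to line. They depend only on the constants in the hypotheses in force, which we call the data.

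The measure $\mathrm dJ=J(x,\mathrm dy)\dd\mu(x)$ is symmetric and does not charge the diagonal. The energy is finite on a linear space $\F\subset L^p(\mu)$, and $D:\F\to L^p(\mu;\mathbb H)$ is linear, where $\mathbb H$ is a separable Hilbert space. We assume the following.
\begin{itemize}
\item[(F1)] $\F$ is complete for the norm $(\|f\|_p^p+\E(f))^{1/p}$.
\item[(F2)] $Df=0$ a.e.\ on each level set of $f$. If $\Phi$ is Lipschitz and piecewise $C^1$ with $\Phi(0)=0$, then $\Phi(f)\in\F$ and $D\Phi(f)=\Phi'(f)Df$.
\item[(F3)] If $E$ is compact and $U\supset E$ is open, there is $\zeta\in\F\cap C_c(U)$ with $\one_E\le\zeta\le1$.
\end{itemize}
Then $\F$ is reflexive, and its bounded elements form an algebra with the Leibniz rule. We set $D1=0$. By (F2) and (F3), the conditions (PI) and (CS) extend to functions that locally agree with elements of $\F$. For open $\Omega$, let $\F(\Omega)$ consist of the $f\in\F$ that vanish a.e.\ outside $\Omega$, and $\F_c(\Omega)$ of the bounded $f\in\F$ with compact support in $\Omega$. We put
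\[
\E(u,f)=\int|Du|^{p-2}\langle Du,Df\rangle\dd\mu+\iint[u(x)-u(y)]^{p-1}(f(x)-f(y))\dd J.
\]

\begin{definition}\label{def}
Let $\mathtt L\ge1$ and let $I$ be a compact interval. A measurable $u:X\times I\to[0,\infty)$ is an \emph{$\mathtt L$-solution} in $\Omega\times I$ if the following holds. For all $f\in\F_c(\Omega)$, the product $fu$ is bounded and belongs to $L^p(I;\F)\cap C(I;L^1)$. For all open $U'\Subset U\Subset\Omega$,
\[
\int_I\iint_{U'\times(X\setminus U)}u^{p-1}(y,t)\dd J\dd t<\infty.
\]
For all $f\in\F_c(\Omega)$ and $t_1<t_2$ in $I$,
\begin{equation}\label{weak}
\int u^qf\dd\mu\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E^t(u,f)\dd t=0,
\end{equation}
where
\[
\E^t(u,f)=\int\langle\mathbf A,Df\rangle\dd\mu+\iint\mathbf a\,[u(x,t)-u(y,t)]^{p-1}(f(x)-f(y))\dd J.
\]
Here $\mathbf A(x,t)$ and $\mathbf a(x,y,t)=\mathbf a(y,x,t)$ are measurable, with $\langle\mathbf A,Du\rangle\ge\mathtt L^{-1}|Du|^p$, $|\mathbf A|\le\mathtt L|Du|^{p-1}$ and $\mathtt L^{-1}\le\mathbf a\le\mathtt L$. A \emph{solution} of \eqref{PDE} is a $1$-solution, for which $\E^t=\E$.
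\end{definition}

Thus all solutions in this paper are locally bounded and globally nonnegative.

To \emph{normalize} a ball $B=B(x_o,r)$ means to replace $d,\mu,J,D,\phi$ by
\[
d/r,\qquad\mu/\mu(B),\qquad\phi(B)J/\mu(B),\qquad\phi(B)^{1/p}D,\qquad\phi/\phi(B).
\]
All our conditions are preserved with the same constants. For every $\lambda>0$, an $\mathtt L$-solution $u$ turns into the $\mathtt L$-solution $\lambda^{-1}u(x,t_o+\lambda^\gamma\phi(B)t)$. After normalizing we write $B_\rho=B(x_o,\rho)$, so that $\mu(B_1)=\phi(B_1)=1$, and we set
\[
u_H(x,t):=H^{-1}u(x,H^\gamma t).
\]

\subsection*{Useful results}
For $a,b,\xi,\eta\ge0$ we have
\begin{equation}\label{elem}
[a-b]^{p-1}(\xi^pa-\eta^pb)\ge\tfrac12\max\{\xi,\eta\}^p|a-b|^p-C\max\{a,b\}^p|\xi-\eta|^p.
\end{equation}
Indeed, let $a>b$. The case $\xi\ge\eta$ is clear. If $\xi<\eta$, then $\xi^pa-\eta^pb\ge\eta^p(a-b)-p\eta^{p-1}(\eta-\xi)a$, and Young's inequality applies. Whenever we use \eqref{elem}, the local part of the energy is estimated in the same way by Young's inequality.

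We use two standard iteration facts, see \cite[Lemmas 6.1 and 7.1]{Giu}.

\begin{lemma}\label{iter}
{\rm(i)} Let $Z\ge0$ be bounded on $[r_0,r_1]$, let $\vartheta<1$, and suppose $Z(r)\le\vartheta Z(r')+a(r'-r)^{-m}+b$ for all $r<r'$. Then $Z(r_0)\le C(\vartheta,m)\big(a(r_1-r_0)^{-m}+b\big)$.

{\rm(ii)} If $0\le Y_{n+1}\le ab^nY_n^{1+\kappa}$ with $b>1$, and $Y_0\le a^{-1/\kappa}b^{-1/\kappa^2}$, then $Y_n\to0$.
\end{lemma}

The next lemma is a chain rule of Alt--Luckhaus type \cite{AL}.

\begin{lemma}\label{chain}
Let $u$ be an $\mathtt L$-solution in $\Omega\times I$, let $0\le\eta\in\F_c(\Omega)$, and let $k$ be absolutely continuous on $I$. Let $\Psi(v,k)$ and $\partial_k\Psi$ be continuous, with $\partial_v\Psi=qv^{q-1}\psi(v,k)$. Assume that $\psi$ is continuous, and that it is monotone, piecewise $C^1$ and uniformly Lipschitz in $v$. Then, in the integrated sense,
\[
\frac{\mathrm d}{\mathrm dt}\int\eta\Psi(u,k)\dd\mu=-\E^t(u,\eta\psi(u,k))+k'\int\eta\,\partial_k\Psi(u,k)\dd\mu.
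\]
\end{lemma}

\begin{proof}
Say $\psi$ is nondecreasing in $v$, and let $\Delta=u^q(t+h)-u^q(t)$. Then
\[
\Delta\,\psi(u(t),k)\le\Psi(u(t+h),k)-\Psi(u(t),k)\le\Delta\,\psi(u(t+h),k).
\]
Take $k=k(t)$ in the first inequality and $k=k(t+h)$ in the second. Multiply by $\eta/h$, integrate in $x$ and $t$, and express the outer terms by \eqref{weak}. As $h\to0$, the Steklov averages of $\eta\psi(u,k)$ stay bounded and converge in $L^p(I;\F)$. So we may pass to the limit, using dominated convergence for the long jumps. The two resulting inequalities give the identity.
\end{proof}

From here to the end of Section~\ref{sec4} we assume (PI), (CS), (J) and $q<q_*$. If $\gamma\le0$, we also assume $\inf\omega>0$. Since $q<q_*$ means $\gamma<q\kappa_*$, we can fix $\kappa\in(0,1]$ satisfying \eqref{kappa} and
\begin{equation}\label{super}
q\kappa>\gamma.
\end{equation}
We work around a normalized ball $B_1$, and the letters $r,h$ always satisfy $1\le r<r+h\le8$ and $h\le1$. Summing (J) over dyadic annuli gives
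\begin{equation}\label{tail}
\int_{X\setminus B(x,\delta)}K(x,y)\dd\mu(y)\le\frac C{\phi(B(x,\delta))}\le C\delta^{-m}\qquad(x\in B_8,\ \delta\le1).
\end{equation}

\begin{lemma}[Cutoff functions]\label{cut}
For every $\varepsilon>0$ there is $\zeta\in\F$ with $\one_{B_r}\le\zeta\le\one_{B_{r+h/2}}$ such that, for all bounded $f\in\F$,
\[
\int_{B_{r+h}}|f|^p\dd\Gamma(\zeta)\le\varepsilon\,\E_{B_{r+h}}(f)+C_\varepsilon h^{-m}\int_{B_{r+h}}|f|^p\dd\mu.
\]
\end{lemma}

\begin{proof}
Let $\delta=\tau h$ with $\tau\le1/(20\Lambda_2)$, and let $\{x_i\}$ be a maximal $\delta$-separated set. Let $\zeta_i$ be given by (CS) for $B(x_i,\delta)$, and put $U_i=B(x_i,2\Lambda_2\delta)$. The $U_i$ have bounded overlap, and $\sum\zeta_i\ge1$. Choose an $8/h$-Lipschitz function $\ell$ with $\one_{B_{r+h/8}}\le\ell\le\one_{B_{r+h/4}}$, and define
\[
\chi_i=\zeta_i\Big/\sum_l\zeta_l,\qquad\zeta=\sum_i\ell(x_i)\chi_i.
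\]
Since $\sum\chi_i=1$, we may replace $\ell(x_i)$ by $\ell(x_i)-\ell(x)$ when taking derivatives or differences at $x$. Thus, for $d(x,y)<\delta$,
\[
|D\zeta(x)|\le C\tau\sum_{i:\,x\in U_i}|D\zeta_i(x)|,\qquad|\zeta(x)-\zeta(y)|\le C\tau\sum_{i:\,x\in U_i}|\zeta_i(x)-\zeta_i(y)|.
\]
The left-hand sides vanish for $x\notin B_{r+h/2}$, and each $U_i$ that meets this ball lies in $B_{r+h}$. We sum (CS) over these $i$ and use \eqref{tail} for $d(x,y)\ge\delta$. This gives the claim with $C\tau^p$ in place of $\varepsilon$. Now choose $\tau$ small.
\end{proof}

\begin{lemma}[Faber--Krahn inequality]\label{FK}
Let $0\le f\in\F$ and $E=\{f>0\}\cap B_{r+h}$. Then
\[
\int_{B_r}f^p\dd\mu\le C\mu(E)^\kappa\Big(\E_{B_{r+h}}(f)+h^{-m}\int_{B_{r+h}}f^p\dd\mu\Big).
\]
\end{lemma}

\begin{proof}
Let $\delta=h/(5\Lambda_1)$ and assume $\mu(E)>0$. If $2\mu(E)>\mu(B(x,\delta))$ for some $x\in B_r$, then $\mu(E)\ge ch^m$ and the claim is trivial. Otherwise each $x\in B_r$ is the center of a ball of radius at most $\delta$ whose measure lies between $2\mu(E)$ and $C\mu(E)$. Select disjoint balls $U_i$ among these such that the $5U_i$ cover $B_r$. Since $f$ vanishes on half of $5U_i$, (PI) and \eqref{kappa} give
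\[
\int_{5U_i}f^p\dd\mu\le C\mu(E)^\kappa\E_{5\Lambda_1U_i}(f).
\]
If several balls $5\Lambda_1U_i$ share a point, the corresponding $U_i$ lie in the $11\Lambda_1$-fold dilate of the largest one, which has measure at most $C\mu(E)$. So the overlap is bounded and we can sum over $i$.
\end{proof}

\section{Positivity estimates}\label{sec3}

Let $j_o(y)$ be the value of $\omega/(\mu\phi)$ at the ball $B_{1+d(x_o,y)}$. We define
\[
\PP(t)=\int_Yu^{p-1}(y,t)j_o(y)\dd\mu(y),\qquad Y=\begin{cases}X&\text{if }\gamma\le0,\\X\setminus B_3&\text{if }\gamma>0.\end{cases}
\]
By (J) we have $\int j_o\dd\mu\le C$ and, for some exponent $m_1$ and all $\delta\le1$,
\begin{equation}\label{Kj}
K(x,y)\ge c\,j_o(y)\quad(x\in B_2,\ y\in Y),\qquad K(x,y)\le C\delta^{-m_1}j_o(y)\quad(x\in B_8,\ d(x,y)\ge\delta).
\end{equation}
The assumption $\inf\omega>0$ is needed here only for $y\in B_3$, and so only if $\gamma\le0$. Passing from $u$ to $u_H$ multiplies the time integral of $\PP$ by $H^{-q}$.

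\begin{lemma}[Moving levels]\label{DG}
There are $c_1,\nu\in(0,1)$ and $m_2>0$, depending only on the data, with the following property. Let $u$ be an $\mathtt L$-solution in $B_9\times[t_1,t_2]$ and let $Q=B_{r+h}\times[t_1,t_2]$. Choose a sign and a function $b(t)$ in one of three ways:
\begin{enumerate}
\item[(a)] the sign $-$ and $b\equiv1$;
\item[(b)] the sign $-$ and $b(t)=\min\{1,c_1\int_{t_1}^t\PP\}$, provided $r=h=1$;
\item[(c)] the sign $+$ and $b(t)=\frac14+c_1^{-1}h^{-m_1}\int_{t_1}^t\PP$, provided $r\ge3$, $b\le\frac12$, and $u\le1$ in $Q$.
\end{enumerate}
Let $E=\{\pm(u^q-b)>0\}\cap Q$.
\begin{enumerate}
\item[(i)] If $\pm(u^q-b)\le0$ on $B_{r+h}\times\{t_1\}$ and $|E|\le\nu h^{m_2}$, then $\pm(u^q-b)\le\frac14$ on $B_r\times[t_1,t_2]$.
\item[(ii)] If $0<S\le1$, $S<t_2-t_1$ and $|E|\le\nu h^{m_2}S^{1+1/\kappa}$, then $\pm(u^q-b)\le\frac14$ on $B_r\times[t_1+S,t_2]$.
\end{enumerate}
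\end{lemma}

\begin{proof}
\emph{Step 1: Energy estimate.} For $\ell\in[0,\frac14]$ set
\[
k=(b\pm\ell)_+^{1/q}\le1,\qquad w=(u-k)_\pm,\qquad\mathfrak g=\pm q\int_k^u\xi^{q-1}(\xi-k)_\pm\dd\xi.
\]
Since $b$ is monotone, $k$ is absolutely continuous. Let $r\le\rho<\rho'\le r+h/2$, and take $\zeta$ from Lemma~\ref{cut} for the radii $\rho,\rho'$. Lemma~\ref{chain} gives
\begin{equation}\label{e1}
\frac{\mathrm d}{\mathrm dt}\int\zeta^p\mathfrak g\dd\mu\pm\E^t(u,\zeta^pw)=\mp k'\int\zeta^p(u^q-k^q)_\pm\dd\mu.
\end{equation}
Consider the jump part of $\pm\E^t(u,\zeta^pw)$, omitting the coefficient $\mathbf a$. If $w(x)>0=w(y)$, the integrand is at least
\[
\tfrac12\zeta^p(x)w(x)\big(w^{p-1}(x)+(u(y)-k)_\mp^{p-1}\big).
\]
If $w(x),w(y)>0$, it equals $[w(x)-w(y)]^{p-1}\big((\zeta^pw)(x)-(\zeta^pw)(y)\big)$. We bound this by \eqref{elem} if both points lie in $B_{\rho'}$, and from below by $-\zeta^p(x)w(x)w^{p-1}(y)$ if $y\notin B_{\rho'}$. Therefore
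\begin{align}\label{e2}
\pm\E^t(u,\zeta^pw)&\ge c\,\E_{B_\rho}(w)-C\int_{B_{\rho'}}w^p\dd\Gamma(\zeta)+\int\zeta^pw\,\mathcal T\dd\mu,\\
\mathcal T(x)&:=c\int_X(u(y)-k)_\mp^{p-1}K(x,y)\dd\mu(y)-C\int_{X\setminus B_{\rho'}}w^{p-1}(y)K(x,y)\dd\mu(y).\notag
\end{align}
Write $W=C(\rho'-\rho)^{-m}$. We use \eqref{tail} and \eqref{Kj} on the support of $\zeta$, and the identity $qk^{q-1}k'=b'$, which holds wherever $w>0$.

In case (a), $w\le1$ on $X$. Hence $\mathcal T\ge-W$, and the right-hand side of \eqref{e1} vanishes.

In case (b), we also have $(u-k)_+^{p-1}\ge cu^{p-1}-1$, so $\mathcal T\ge c\PP-W$. On the other hand,
\[
k'(k^q-u^q)_+\le\max\{1,1/q\}\,b'w\le Cc_1\PP w.
\]

In case (c), $w\le1$ on $B_{r+h}$, so $\mathcal T\ge-Ch^{-m_1}\PP-W$. Since $4^{-1/q}\le k<u\le1$ where $\zeta w>0$, we have there
\[
k'(u^q-k^q)_+\ge cb'w=c\,c_1^{-1}h^{-m_1}\PP w.
\]

For small $c_1$ the terms containing $\PP$ can thus be discarded in every case. Lemma~\ref{cut} then yields
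\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^p\mathfrak g\dd\mu+c\,\E_{B_\rho}(w)\le C\varepsilon\,\E_{B_{\rho'}}(w)+C_\varepsilon(\rho'-\rho)^{-m}\mu(\{w>0\}\cap B_{\rho'}).
\]
Let $\chi(t)\in[0,1]$ be Lipschitz with $\chi w=0$ on $B_{r+h}\times\{t_1\}$. Multiply by $\chi$ and integrate, using $\mathfrak g\le\one_{\{w>0\}}$ in $Q$. For small $\varepsilon$, Lemma~\ref{iter}(i) gives
\begin{equation}\label{e3}
\sup_t\chi\int_{B_\rho}\mathfrak g\dd\mu+\int\chi\,\E_{B_\rho}(w)\dd t\le C\big((\rho'-\rho)^{-m}+\|\chi'\|_\infty\big)\big|\{\chi w>0\}\cap(B_{\rho'}\times[t_1,t_2])\big|.
\end{equation}

\emph{Step 2: Iteration.} Let $w_n,\mathfrak g_n$ correspond to $\ell_n=\frac14(1-2^{-n})$, and let $\rho_n=r+2^{-n-1}h$. For (ii), put $s_n=t_1+(1-2^{-n})S$ and let $\chi$ increase linearly from $0$ to $1$ on $[s_n,s_{n+1}]$. For (i), put $s_n=t_1$, $\chi\equiv1$ and $S=1$. Define
\[
Y_n=|\{w_n>0\}\cap(B_{\rho_n}\times[s_n,t_2])|.
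\]
On $\{w_{n+1}>0\}\cap Q$, both $w_n$ and $\mathfrak g_n$ are at least $c2^{-nm}$. Also $w_{n+1}$ is a truncation of $w_n$ at each time. So \eqref{e3} implies
\[
\sup_{t\ge s_{n+1}}\mu(\{w_{n+1}>0\}\cap B_{\rho_{n+1}})+\int_{s_{n+1}}^{t_2}\E_{B_{\rho_{n+1}}}(w_{n+1})\dd t\le C2^{nm}h^{-m}S^{-1}Y_n.
\]
Applying Lemma~\ref{FK} to $w_{n+1}$ and integrating in time, we get
\[
Y_{n+2}\le C2^{nm}h^{-m}S^{-1-\kappa}Y_n^{1+\kappa}.
\]
Since $Y_0\le|E|$, Lemma~\ref{iter}(ii) gives $Y_{2n}\to0$ for suitable $\nu$ and $m_2$. The conclusion holds on every time slice by continuity in $L^1$.
\end{proof}

In the rest of this section $\gamma>0$. For $0<\epsilon\le p-1$ and $M\ge1$ we put
\[
V=1+\min\{u,M\},\qquad\psi(u)=V^{-\epsilon}-(1+M)^{-\epsilon},\qquad\Psi(u)=q\int_0^u\xi^{q-1}\psi(\xi)\dd\xi.
\]
Let $G=V^{(p-1-\epsilon)/p}$ if $\epsilon<p-1$, and $G=\log V$ if $\epsilon=p-1$.

\begin{lemma}\label{neg}
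Let $u$ be an $\mathtt L$-solution in $\Omega\times I$, and let $\zeta\in\F_c(\Omega)$ satisfy $\one_U\le\zeta\le\one_{U'}$. Then, with constants independent of $M$,
\[
-\E^t(u,\zeta^p\psi(u))\ge c\,\E_U(G)-C\int_{U'}V^{p-1-\epsilon}\dd\Gamma(\zeta).
\]
Only the bounds on $\mathbf A$ and $\mathbf a$ are used here, not the equation.
\end{lemma}

\begin{proof}
For the local part this is Young's inequality. For the jump part let $a=u(x)>b=u(y)$. Up to the factor $\mathbf a$, the integrand is
\[
(a-b)^{p-1}\big[\zeta^p(y)(\psi(b)-\psi(a))-(\zeta^p(x)-\zeta^p(y))\psi(a)\big].
\]
H\"older's inequality gives
\[
(a-b)^{p-1}(\psi(b)-\psi(a))\ge\Big(\int_b^a|\psi'|^{1/p}\Big)^p=c\,|G(x)-G(y)|^p.
\]
The second term in the bracket is harmful only if $\zeta(x)>\zeta(y)$ and $a<M$. In that case $x\in U'$. Put $\tau=\frac{\epsilon(a-b)}{2(1+a)}$. By convexity, $\tau\psi(a)\le\frac12(\psi(b)-\psi(a))$. Moreover,
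\[
\zeta^p(x)-\zeta^p(y)\le\tau\zeta^p(y)+C\tau^{1-p}|\zeta(x)-\zeta(y)|^p.
\]
So half of the first term survives, and the error is at most $C(1+a)^{p-1-\epsilon}|\zeta(x)-\zeta(y)|^p$.
\end{proof}

By \eqref{super} we can fix $\epsilon_o\in(0,p-1)$ such that
\begin{equation}\label{alpha}
\alpha:=q-\epsilon_o\quad\text{satisfies}\quad\alpha\kappa>\gamma.
\end{equation}

\begin{lemma}[Backward estimate]\label{back}
Let $u$ be an $\mathtt L$-solution in $B_9\times[t_1,t_2]$, with $t_2-t_1\le4$. Then, uniformly in $M$,
\[
\sup_{[t_1,t_2]}\int_{B_r}V^\alpha\dd\mu+\int_{t_1}^{t_2}\E_{B_r}\big(V^{(\alpha-\gamma)/p}\big)\dd t\le C\int_{B_{r+h}}V^\alpha(\cdot,t_2)\dd\mu+Ch^{-m}.
\]
\end{lemma}

\begin{proof}
Take $\epsilon=\epsilon_o$, so that $G^p=V^{\alpha-\gamma}$. We have $\Psi\ge0$ and $cV^\alpha-C\le\Psi(u)\le CV^\alpha$. The lower bound follows from $\Psi(u)\ge(v/2)^q\psi(v/2)$, where $v=\min\{u,M\}$. Lemmas~\ref{chain}, \ref{neg} and \ref{cut}, and then Young's inequality, give
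\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\int\zeta^p\Psi(u)\dd\mu+c\,\E_{B_r}(G)&\le\varepsilon\,\E_{B_{r+h}}(G)+C_\varepsilon h^{-m}\int_{B_{r+h}}V^{\alpha-\gamma}\dd\mu\\
&\le\varepsilon\,\E_{B_{r+h}}(G)+\varepsilon\int_{B_{r+h}}V^\alpha\dd\mu+C_\varepsilon h^{-m}.
\end{align*}
Integrate over $[t,t_2]$, take the supremum in $t$, choose $\varepsilon$ small, and apply Lemma~\ref{iter}(i).
\end{proof}

\begin{lemma}[Expansion of positivity]\label{exp}
Let $u$ be an $\mathtt L$-solution in $B_{9\Lambda_1}\times[-1,0]$. If $\mu(\{u(\cdot,t)\ge1\}\cap B_3)\ge\eta>0$ for all $t\in[-1,0]$, then $u(\cdot,0)\ge c(\eta)>0$ on $B_1$.
\end{lemma}

\begin{proof}
Take $\epsilon=p-1$, and form $V$ from $v=|t|^{-1/\gamma}u$ instead of $u$. Lemma~\ref{cut}, applied at the scale $3\Lambda_1$, gives a cutoff $\zeta$ equal to $1$ on $B_{3\Lambda_1}$, supported in $B_{6\Lambda_1}$, with $\E(\zeta)\le C$. Apply Lemma~\ref{chain} to $\Psi(ku)$ with $k=|t|^{-1/\gamma}$. The term containing $k'$ is nonnegative. By homogeneity and Lemma~\ref{neg},
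\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^p\Psi(v)\dd\mu\ge\frac1{|t|}\big(c\,\E_{B_{3\Lambda_1}}(\log V)-C\big).
\]
Let $n=\lceil M^q\rceil$ and integrate over $[-M^{-\gamma},-2^{-n}M^{-\gamma}]$. Since $0\le\Psi\le n$, one of the $n$ dyadic subintervals $[-2\tau,-\tau]$ satisfies
\[
\int_{-2\tau}^{-\tau}\E_{B_{3\Lambda_1}}(\log V)\dd t\le C\tau.
\]
At these times $V=1+M$ wherever $u\ge1$. Hence (PI) gives
\[
\int_{-2\tau}^{-\tau}\int_{B_3}\log^p\frac{1+M}V\dd\mu\dd t\le\frac{C\tau}\eta.
\]
Let $S\in(0,1)$ be small, depending only on the data, and put $H=(\tau/(2S))^{1/\gamma}$. On the interval just found, $u<H$ implies $v\le(2S)^{-1/\gamma}$. Thus, for large $M$,
\[
|\{u_H<1\}\cap(B_3\times[-4S,-2S])|\le\frac{CS}\eta\Big(\log\frac{1+M}{1+(2S)^{-1/\gamma}}\Big)^{-p}.
\]
Choose $M=M(\eta,S)$ so that this is at most $\nu S^{1+1/\kappa}$. Lemma~\ref{DG}(a),(ii) gives $u_H^q\ge\frac34$ on $B_2$ at time $-2S$. If $S$ is small enough, Lemma~\ref{DG}(a),(i) applies from this time on, after rescaling the level $(3/4)^{1/q}$ to $1$. It gives $u_H^q(\cdot,0)\ge\frac9{16}$ on $B_1$. Finally, $H\ge c(\eta)$ because $\tau\ge2^{-n}M^{-\gamma}$.
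\end{proof}

\section{Harnack inequalities}\label{sec4}

We prove (H) for $\mathtt L$-solutions under the assumptions stated before \eqref{super}. It suffices to find $c_o\le(3/4)^{1/q}$ and $R_*$, depending only on the data, such that every $\mathtt L$-solution in $B_{R_*}\times[-4,0]$ with
\begin{equation}\label{small}
\inf_{B_1}u(\cdot,0)<c_o
\end{equation}
satisfies $u\le C$ on $B_1\times[-c,0]$. Indeed, (H) then follows by normalizing with $\lambda=k/c_o$.

All upper bounds come from the following \emph{reduction scheme}. Let $Q(r)$ be increasing cylinders with base $B_r$, for $r_0\le r\le r_0+1$, where $r_0\in\{3,4\}$. Suppose that the integral of $\PP$ over the time interval of $Q(r_0+1)$ is at most $C$. Put $H=\sup_{Q(r+h)}u$. If $H\ge Ch^{-m}$, then $u_H$ satisfies the requirements in Lemma~\ref{DG}(c). Suppose that, for such $H$, part (i) or (ii) of that lemma also applies and covers $Q(r)$. Then
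\[
\sup_{Q(r)}u\le(3/4)^{1/q}\sup_{Q(r+h)}u+Ch^{-m},
\]
and Lemma~\ref{iter}(i) gives $\sup_{Q(r_0)}u\le C$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{main} for $q>p-1$]
\emph{Step 1: Small superlevel sets.} We claim that for every $\eta>0$ one can choose $c_o$ and $R_*$ so that \eqref{small} implies
\begin{equation}\label{s1}
\mu(\{u(\cdot,t)>1\}\cap B_6)<\eta\qquad\text{for all }t\in[-4,-1].
\end{equation}
Suppose that \eqref{s1} fails at a time $t_1$. Let $R\ge6$ be large and $M=\phi(B_R)^{1/\gamma}$. When $B_R$ is normalized, $Mu$ is an $\mathtt L$-solution in the \emph{same} time variable. Apply Lemma~\ref{back} to it, with truncation height $M$ and $r=h=1$. For all $t\in[-1,0]$ we obtain
\[
\frac{\eta M^\alpha}{\mu(B_R)}\le C+CM^\alpha\,\frac{\mu(\{Mu(\cdot,t)\ge1\}\cap B_{2R})}{\mu(B_R)}.
\]
By \eqref{kappa}, $\mu(B_R)\le C\phi(B_R)^{1/\kappa}=CM^{\gamma/\kappa}$. So, by \eqref{alpha}, the left-hand side tends to infinity with $R$. Fix $R=R(\eta)$ so that it exceeds $2C$. Then Lemma~\ref{exp} applies to $Mu$ at the scale $R$, provided $R_*\ge9\Lambda_1R$. It gives $u(\cdot,0)\ge c(\eta)$ on $B_R$. This contradicts \eqref{small} if $c_o\le c(\eta)$.

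\emph{Step 2: Mass does not concentrate.} We claim that, for suitable $\eta$,
\begin{equation}\label{s2}
\int_{-4}^{-2}\int_{B_5}u^\alpha\dd\mu\dd t\le C.
\end{equation}
For $n\ge1$ let $r_n=5+\frac1n$, $t_n=-2+\frac1n$, $Q_n=B_{r_n}\times[-4,t_n]$, and
\[
V_n=1+\min\{u,2^n\},\qquad Z_n=\iint_{Q_n}V_n^\alpha\dd\mu\dd t\ge1.
\]
Let $\rho=\frac12(r_n+r_{n+1})$. We average the estimate of Lemma~\ref{back} over final times in $[t_{n+1},t_n]$ and get
\[
\sup_{[-4,t_{n+1}]}\int_{B_\rho}V_n^\alpha\dd\mu+\int_{-4}^{t_{n+1}}\E_{B_\rho}\big(V_n^{(\alpha-\gamma)/p}\big)\dd t\le Cn^mZ_n.
\]
Consider $f=\big(V_n^{(\alpha-\gamma)/p}-(1+2^{n-1})^{(\alpha-\gamma)/p}\big)_+$. At each time up to $t_{n+1}$ we have $\mu(\{f>0\}\cap B_\rho)\le Cn^m2^{-n\alpha}Z_n$. Also $f^p\ge c2^{n(\alpha-\gamma)}$ where $u>2^n$. Lemma~\ref{FK} therefore gives
\[
2^{n(\alpha-\gamma)}|\{u>2^n\}\cap Q_{n+1}|\le Cn^m2^{-n\alpha\kappa}Z_n^{1+\kappa}.
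\]
Since $V_{n+1}=V_n$ where $u\le2^n$, it follows that
\[
Z_{n+1}\le Z_n+a_nZ_n^{1+\kappa},\qquad a_n:=Cn^m2^{-n(\alpha\kappa-\gamma)}.
\]
The sequence $a_n$ is summable by \eqref{alpha}. By \eqref{s1}, $Z_n\le C_1+3\eta(1+2^n)^\alpha$, where $C_1$ depends only on the data. Choose $n_o$ with $(C_1+2)^{1+\kappa}\sum_{n\ge n_o}a_n\le1$, and then $\eta=\frac13(1+2^{n_o})^{-\alpha}$. Then $Z_{n_o}\le C_1+1$, and by induction $Z_n\le C_1+2$ for all $n\ge n_o$. This proves \eqref{s2} and fixes $c_o$ and $R_*$.

\emph{Step 3: The tail.} Choose $H\ge1$, depending only on the data, with $4H^{-\gamma}\mu(B_2)\le\nu$. If $c_1H^{-q}\int_{-4}^0\PP\ge1$, then Lemma~\ref{DG}(b),(i) gives $u_H^q(\cdot,0)\ge\frac34$ on $B_1$, contrary to \eqref{small}. Hence $\int_{-4}^0\PP\le C$.

\emph{Step 4: An upper bound in the past.} We run the reduction scheme with $Q(r)=B_r\times[1-r,-2]$ and $r_0=4$. For $u_H$, the initial times of $Q(r+h)$ and $Q(r)$ differ by $S=hH^{-\gamma}$. By \eqref{s2}, $|E|\le CH^{-\gamma-\alpha}$. So the hypothesis of Lemma~\ref{DG}(ii) holds if
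\[
CH^{-\gamma-\alpha}\le\nu h^{m_2+1+1/\kappa}H^{-\gamma-\gamma/\kappa}.
\]
By \eqref{alpha}, this is true for $H\ge Ch^{-m}$. Thus $u\le C$ on $B_4\times[-3,-2]$.

\emph{Step 5: An upper bound up to the final time.} We run the scheme with $Q(r)=B_r\times[-2,0]$ and $r_0=3$. For $H\ge Ch^{-m}$, Step~4 gives $u_H^q\le\frac14$ at the initial time, and $|E|\le CH^{-\gamma}\le\nu h^{m_2}$. So Lemma~\ref{DG}(i) applies, and $u\le C$ on $B_3\times[-2,0]$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main} for $q\le p-1$]
Take $c_o=(3/4)^{1/q}$ and $R_*=9$. Fix $\delta\in(0,1)$, depending only on the data, with $\delta\mu(B_2)\le\nu$. Lemma~\ref{DG}(b),(i) and \eqref{small} give $\int_{-\delta}^0\PP\le1/c_1$. Now $Y=X$ and $j_o\ge c$ on $B_5$, so
\[
\int_{-\delta}^0\int_{B_5}u^{p-1}\dd\mu\dd t\le C.
\]
We run the scheme with $Q(r)=B_r\times[-\delta r/5,0]$ and $r_0=4$. For $H\ge1$, passing to $u_H$ does not shorten time intervals, so we may take $S=\delta h/5$. Since $|E|\le CH^{-\gamma-(p-1)}=CH^{-q}$, Lemma~\ref{DG}(ii) applies for $H\ge Ch^{-m}$. Thus $u\le C$ on $Q(4)$.
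\end{proof}

\section{Necessity of the conditions}\label{sec5}

We now drop (PI), (CS) and (J). In particular, no compact embedding is available. We first construct two families of solutions.

\subsection*{Test solutions}
Let $\Omega$ be bounded and open.

\begin{lemma}\label{exist}
For each measurable $E\subset\Omega$ there is a solution $u$ on $\Omega\times[0,\infty)$ with $u(\cdot,0)=\one_E$, $0\le u\le\one_\Omega$, and $u\in L^p(0,T;\F(\Omega))$ for all $T$. It satisfies \eqref{weak} for all bounded $f\in\F(\Omega)$, and
\begin{equation}\label{en}
\frac q{q+1}\frac{\mathrm d}{\mathrm dt}\int\eta u^{q+1}\dd\mu=-\E(u,\eta u)\qquad\text{for all bounded }0\le\eta\in\F+\R.
\end{equation}
In particular $\int_0^\infty\E(u)\dd t\le\mu(E)$. If $\tilde u$ corresponds to $\tilde E$, then $\|u^q(t)-\tilde u^q(t)\|_1\le\mu(E\triangle\tilde E)$. Also $\|u^q(t)\|_1\le\mu(E)$.
\end{lemma}

\begin{proof}
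Let $\mathcal A$ be the set of pairs $(v^q,g)$ such that $v\in\F(\Omega)$, $0\le v\le1$, $g\in L^\infty(\Omega)$, and $\E(v,f)=\int gf\dd\mu$ for all bounded $f\in\F(\Omega)$. Testing with monotone Lipschitz approximations of $\operatorname{sign}(v-\tilde v)$ shows that $\mathcal A$ is accretive in $L^1(\Omega)$. Given $0\le\varrho\le1$ and $\tau>0$, minimize
\[
\frac\tau p\E(v)+\int_\Omega\Big(\frac{|v|^{q+1}}{q+1}-\varrho v\Big)\dd\mu\qquad\text{over }\F(\Omega).
\]
Truncation to $[0,1]$ does not increase this functional. So a minimizer exists by reflexivity, and $\varrho\in(I+\tau\mathcal A)v^q$. By (F3), $\varrho^{1/q}$ can be approximated in $L^1$ by competitors with values in $[0,1]$. Hence $v^q\to\varrho$ in $L^1$ as $\tau\to0$.

Thus the closure of the domain of $\mathcal A$ is $\{0\le\varrho\le1\}$, and it lies in the range of every $I+\tau\mathcal A$. Under these conditions, the Crandall--Liggett theorem \cite{CL} states that the implicit Euler scheme converges in $L^1$, locally uniformly in time, to a semigroup of contractions. Let $u_\tau^q$ be the piecewise constant scheme starting from $\one_E$, and $u^q$ its limit. Testing each step with its own solution gives
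\[
\limsup_{\tau\to0}\int_0^T\E(u_\tau)\dd t\le\frac q{q+1}\Big(\mu(E)-\int u^{q+1}(\cdot,T)\dd\mu\Big).
\]
Along a subsequence, $u_\tau\rightharpoonup u$ in $L^p(0,T;\F(\Omega))$ and $\E(u_\tau,\cdot)\rightharpoonup\xi$ in the dual space, with $\partial_tu^q=-\xi$. The proof of Lemma~\ref{chain} gives \eqref{en} with $\xi$ in place of $\E(u,\cdot)$. Taking $\eta=1$, we get $\limsup\int_0^T\E(u_\tau)\le\int_0^T\langle\xi,u\rangle$. Minty's monotonicity argument now shows that $\xi=\E(u,\cdot)$.
\end{proof}

Call $u$ \emph{ancient} in $\Omega$ if it is a solution on arbitrarily long past intervals. If the initial value in Lemma~\ref{exist} equals a constant on an open set $\Omega'\subset\Omega$, we extend $u$ by this constant on $X\times(-\infty,0)$. The result is ancient in $\Omega'$.

For the second family, let $g\in\F+\R$ with $0\le g\le1$, and let $\lambda>0$. As above, the functional
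\begin{equation}\label{func}
\frac1p\E(F)+\frac\lambda{q+1}\int_\Omega|F|^{q+1}\dd\mu
\end{equation}
has a minimizer $F_\lambda$ in $g+\F(\Omega)$, with $0\le F_\lambda\le1$. It satisfies
\begin{equation}\label{EL}
\E(F_\lambda,f)+\lambda\int F_\lambda^qf\dd\mu=0\qquad\text{for all bounded }f\in\F(\Omega).
\end{equation}
Let $T_\lambda(t)=(1+\gamma\lambda t/q)_+^{1/\gamma}$ if $\gamma\ne0$, and $T_\lambda(t)=e^{\lambda t/q}$ if $\gamma=0$. For $\gamma<0$ we restrict to $t<q/(|\gamma|\lambda)$. Since $(T_\lambda^q)'=\lambda T_\lambda^{p-1}$, the function $T_\lambda(t)F_\lambda(x)$ is an ancient solution in $\Omega$.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Assume (H) for some $q>0$. If $u$ is ancient in $AB$, every $k$ is allowed in (H), so
\begin{equation}\label{EH}
\sup_Bu(\cdot,t)\le A\inf_Bu(\cdot,t).
\end{equation}
In particular, $\sup_BF_\lambda\le A\inf_BF_\lambda$ for \emph{all} $\lambda>0$ when $\Omega=AB$.

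\emph{Step 1: A capacity bound.} Let $u^B$ be the solution of Lemma~\ref{exist} with $E=\Omega=AB$, extended by $1$ to negative times. By (H) with $k=1/(2A)$,
\begin{equation}\label{surv}
u^B\ge\frac1{2A}\qquad\text{on }B\times[0,c_2\phi(B)],\qquad c_2:=k^\gamma/A.
\end{equation}
At some time in this interval, $\E(u^B)\le C\mu(B)/\phi(B)$. Truncating $2Au^B$ at that time, we obtain $\zeta_B\in\F$ with
\begin{equation}\label{cap}
\one_B\le\zeta_B\le\one_{AB},\qquad\E(\zeta_B)\le C\mu(B)/\phi(B).
\end{equation}

\emph{Step 2: Condition {\rm(J)}.} Let $\Omega=AB$, and let $g\in\F$, $0\le g\le1$, have compact support disjoint from $\overline\Omega$. Comparing with $g$ in \eqref{func}, we see that $\E(F_\lambda)\le\E(g)$ and that $F_\lambda\to g$ in $L^p$ as $\lambda\to\infty$. By uniform convexity, $F_\lambda\to g$ in $\F$. So \eqref{EL} gives, for bounded $0\le f\in\F(B)$,
\begin{equation}\label{limit}
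\lambda\int F_\lambda^qf\dd\mu\longrightarrow-\E(g,f)=2\iint f(x)g^{p-1}(y)\dd J.
\end{equation}
We use \eqref{EH} to compare this limit for two choices of $f$, and then approximate characteristic functions by means of (F3). The result is
\[
J(E_1\times W)\,\mu(E_2)\le A^qJ(E_2\times W)\,\mu(E_1)
\]
for Borel sets $E_1,E_2\subset B$ and $W\Subset X\setminus\overline\Omega$.

For $x\ne y$, let $R_{xy}=B(x,\rho)\times B(y,\rho)$ with $\rho=d(x,y)/(3A)$, and define
\[
\tilde K(x,y)=J(R_{xy})/(\mu\otimes\mu)(R_{xy}).
\]
Applying the last inequality in each variable shows that $J\approx\tilde K(x,y)\,\mu\otimes\mu$ on $R_{xy}$. Consequently $\tilde K(x',y')\approx\tilde K(x,y)$ for $(x',y')\in R_{xy}$, and $J$ has a density $K\approx\tilde K$. By iteration, $\tilde K(x,y)\approx\tilde K(x,y')$ whenever, for some $r>0$, the points $y$ and $y'$ are joined by a curve of length at most $Cr$ that stays at distance at least $cr$ from $x$.

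Now let $d(x,y)=r$, $d(x',y')\in[r/2,2r]$ and $d(x,x')\le3r$. We claim that $\tilde K(x,y)\approx\tilde K(x',y')$. Choose $z$ with $d(x,z)=10r$. Moving along geodesics from $x$, we see that $\tilde K(\cdot,z)$ takes comparable values at $x,y,x',y'$. Suppose that $y$ is at least as close to $z$ as $x$ is; the other case is symmetric. Each point $w$ on a geodesic from $y$ to $z$ then satisfies $d(w,x)\ge d(w,y)$, and hence $d(w,x)\ge r/2$. So $\tilde K(x,y)\approx\tilde K(x,z)$. The same argument applies to $x',y'$, and the claim follows.

Define $\omega(B)=c\,\mu(B)\phi(B)\tilde K(x,y)$ for $B=B(x,r)$, where $y$ is any point with $d(x,y)=r$. The cutoff \eqref{cap} of $B(x,\rho)$ vanishes on $B(y,\rho)$, so $J(R_{xy})\le C\mu(B)/\phi(B)$. Thus $\omega\le1$ for small $c$, and (J) holds.

\emph{Step 3: Condition {\rm(CS)}.} Let $\Omega=AB$, $g=1$ and $v=1-F_\lambda\in\F(\Omega)$. Test \eqref{EL} with $(\zeta_B-v)_+$, which equals $F_\lambda$ on $B$. By convexity,
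\[
\lambda\int_BF_\lambda^{q+1}\dd\mu\le\E(v,(\zeta_B-v)_+)\le\tfrac1p\big(\E(\max\{v,\zeta_B\})-\E(v)\big)\le\tfrac1p\E(\zeta_B).
\]
For $\lambda=C/\phi(B)$ with $C$ large, \eqref{cap} gives $\inf_BF_\lambda\le1/(2A)$. By \eqref{EH}, $v\ge\frac12$ on $B$.

Next test \eqref{EL} with $|f|^pv$, where $f\in\F$ is bounded. This gives $\E(v,|f|^pv)\le\lambda\int_\Omega|f|^p\dd\mu$. Let $U=2AB$. On $U\times U$ we use \eqref{elem}. For $x\in U$ and $y\notin U$, the integrand is exactly $|f(x)|^p|v(x)-v(y)|^p$. Hence
\[
\int_U|f|^p\dd\Gamma(v)\le C\E_U(f)+C\lambda\int_U|f|^p\dd\mu,
\]
and $\min\{1,2v\}$ satisfies (CS) with $\Lambda_2=A$.

\emph{Step 4: If $q\le p-1$, then $\inf\omega>0$ and {\rm(PI)} holds.} Normalize an arbitrary ball to $B_1$ and let $\Omega'=B_{2A^2}$. Fix $R\ge2A^2$ and $k>0$, depending only on the data, such that
\[
\mu(B_R)\ge2(2A)^q\mu(\Omega'),\qquad(Ak)^q<\tfrac12(2A)^{-q}.
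\]
Put $T=Ak^\gamma\phi(B_R)\le C$. Choose a concentric ball $B'\supset B_R$ with $c_2\phi(B')\ge T$. Let $u$ be the solution of Lemma~\ref{exist} with $\Omega=AB'$ and $E=\Omega\setminus\Omega'$. By \eqref{surv} for $B'$ and the $L^1$-contraction,
\[
\int_{B_R}u^q(\cdot,T)\dd\mu\ge(2A)^{-q}\mu(B_R)-\mu(\Omega')>(Ak)^q\mu(B_R).
\]
Therefore (H) forces $u(\cdot,T)\ge k$ on $B_R$.

We show that this growth requires long jumps. Extended by zero, $u$ is ancient in $\Omega'$. Let $\zeta=\zeta_{B_1}$, $y(t)=\int\zeta^pu^{q+1}\dd\mu$ and $M(t)=\sup_{B_{2A}}u(\cdot,t)\le1$. Since $p\ge q+1$, \eqref{EH} gives $M^p\le M^{q+1}\le Cy$. By \eqref{en}, \eqref{elem} and \eqref{cap},
\[
y'\le CM^p+CJ_o\le Cy+CJ_o,\qquad J_o:=J\big(B_A\times(X\setminus B_{2A})\big).
\]
As $y(0)=0$ and $y(T)\ge k^{q+1}$, Gronwall's lemma gives $J_o\ge c$. On the other hand, (J) implies that for every $n\ge1$,
\[
J_o\le C\sum_{i\ge0}2^{-i\sigma_1}\omega(B_{2^i})\le C^n\omega(B_1)+C2^{-n\sigma_1}.
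\]
Choosing $n$ large gives $\omega(B_1)\ge c$. Hence $\inf\omega>0$. It follows that $K\ge c/(\mu(B)\phi(B))$ on $B\times B$ for every ball, and Jensen's inequality gives (PI).

\emph{Step 5: If $q>p-1$, then $q<q_*$.} Normalize an arbitrary ball to $B_1$. Let $E\subset B_1$ with $\mu(E)\ge\eta$, let $\Omega\supset B_{A^2}$, and let $u$ be given by Lemma~\ref{exist}. Testing with $\zeta=\zeta_{B_1}$ and using H\"older's inequality, we get
\[
\int\zeta u^q(\cdot,T)\dd\mu\ge\eta-\Big(\int_0^T\E(u)\dd t\Big)^{1-1/p}\big(T\E(\zeta)\big)^{1/p}\ge\eta-CT^{1/p}.
\]
So $\sup_{B_A}u(\cdot,T)\ge c(\eta)$ for $T=c\eta^p$. Let $R\ge A$ with $B_{AR}\subset\Omega$. Since $\gamma>0$, we can choose $c_\eta>0$, independent of $R$, such that $k=c_\eta\phi(B_R)^{-1/\gamma}$ satisfies both $Ak^\gamma\phi(B_R)\le T$ and $Ak<c(\eta)$. Then (H) gives
\begin{equation}\label{spread}
u(\cdot,T)\ge c_\eta\phi(B_R)^{-1/\gamma}\qquad\text{on }B_R.
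\end{equation}
Take $E=B_1$ and $\Omega$ arbitrarily large. Integrate the $q$-th power of \eqref{spread} over dyadic annuli, and use \eqref{annulus} and $\|u^q(T)\|_1\le1$. Undoing the normalization, we find that for every ball $B$,
\[
\sum_{n\ge0}a(2^nB)\le Ca(B),\qquad a(B):=\mu(B)\phi(B)^{-q/\gamma}.
\]
Applied to each $2^nB$, this shows that the tails of the series decay geometrically. So $a(2^nB)\le C2^{-n\delta}a(B)$ for some $\delta>0$. By doubling, $2^{-n\delta}\le C(\mu(B)/\mu(2^nB))^{\delta'}$ for some $\delta'>0$. Thus \eqref{kappa} holds with $\kappa=(1+\delta')\gamma/q$, which means that $q<q_*$.

\emph{Step 6: If $q>p-1$, then {\rm(PI)} holds.} Let $f\in\F+\R$ with $0\le f\le1$. Suppose that $\{f=0\}$ and $\{f=1\}$ both meet the normalized ball $B_1$ in measure at least $\eta$. In Step~5 take $E=\{f=1\}\cap B_1$ and $\Omega=B_{A^2}$, and use \eqref{en} with the weight $(1-f)^p$. Pairs with a point outside $\Omega$ contribute nonnegatively to $\E(u,(1-f)^pu)$. So \eqref{spread} and \eqref{elem} give
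\[
c(\eta)\le\int(1-f)^pu^{q+1}(\cdot,T)\dd\mu\le CT\,\E_{B_{A^2}}(f).
\]
We undo the normalization and apply this to affine images of truncations of an arbitrary $f\in\F+\R$. For any medians of $f$ on balls $B'\subset B$ with $\mu(B')\ge2\eta\mu(B)$, we obtain
\begin{equation}\label{med}
|\operatorname{med}_Bf-\operatorname{med}_{B'}f|^p\le C_\eta\frac{\phi(B)}{\mu(B)}\E_{A^2B}(f).
\end{equation}

We finish by telescoping and Maz'ya's truncation argument, cf.\ \cite{HK}. Let $0\le f\le1$ vanish on half of a ball $B$ of radius $r$. Let $x\in B$ be a density point of $\{f=1\}$, and put $U_i=B(x,2^{1-i}r)$ for $i\ge0$. Then $0$ is a median of $f$ on $B\subset U_0$, while the median on $U_i$ equals $1$ for large $i$. By \eqref{med} and \eqref{scale},
\[
1\le C\sum_{i\ge0}\Big(2^{-i\sigma_1}\phi(B)\frac{\E_{A^2U_i}(f)}{\mu(U_i)}\Big)^{1/p}.
\]
So $\mu(U_i)\le C\phi(B)\E_{A^2U_i}(f)$ for some $i=i(x)$. The Vitali covering lemma, applied to the balls $A^2U_{i(x)}$, gives
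\[
\mu(\{f=1\}\cap B)\le C\phi(B)\E_{3A^2B}(f).
\]
For general $f$, subtract a median on $B$ and apply this to $f_n=\min\{1,(2^{-n}f_\pm-1)_+\}$, $n\in\mathbb Z$. We have $\{f_n=1\}=\{f_\pm\ge2^{n+1}\}$ and $\sum_n2^{np}\E_U(f_n)\le\E_U(f)$ for every $U$. Multiplying by $2^{np}$ and summing gives (PI).

We have shown that $q\in\QQ$ implies (PI), (CS), (J) and $q<q_*$, and also $\inf\omega>0$ if $q\le p-1$. Section~\ref{sec4} proves the converse. This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Sharpness in time and L\'evy-type operators}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{second}]
Under the stated conditions, (H) holds by Theorem~\ref{main}(ii), and $\PP\equiv0$. So Step~5 of Section~\ref{sec4} works on $[-2,t]$ for every $t\in[0,1]$ up to which $u$ is a solution. Hence the equation is time-insensitive.

Conversely, assume time-insensitivity. By Theorem~\ref{main} it suffices to show that $J=0$. Otherwise $\omega>0$ on every ball, by (J). Fix $B$, and take $F_\lambda$ as in Step~2 of Section~\ref{sec5}, with $g\ne0$. By \eqref{limit}, $\sup_BF_\lambda\ge c\lambda^{-1/q}$ for large $\lambda$, with $c$ independent of $\lambda$. The solution $u=T_\lambda F_\lambda$ satisfies $u(\cdot,0)\le1$. Time-insensitivity with $k=2$ therefore bounds $\lambda^{-1/q}T_\lambda(t)$, uniformly for large $\lambda$ and for $0\le t\le\theta/A$ within its interval of existence.

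This is impossible. If $\gamma<0$, then $T_\lambda$ blows up at time $q/(|\gamma|\lambda)$. If $\gamma=0$, then $T_\lambda(\theta/A)$ grows exponentially in $\lambda$. If $\gamma>0$, it grows like $\lambda^{1/\gamma}$, and $\gamma<q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{levy}]
Here $\F$ consists of all $L^p$ functions of finite energy, and $\kappa_*=\sigma/N$. A Lipschitz cutoff at scale $r$ satisfies $\mathrm d\Gamma(\zeta)\le C\phi(r)^{-1}\mathrm dx$, so (CS) always holds. Condition (J) is the stated condition on $\pi$, with $\omega\approx r^Nj(r)\phi(r)$. This function is bounded by the definition of $\phi$. It remains to show that (J) implies (PI).

Let $B$ have radius $r$, and put $I(B)=\int_B|f-f_B|^p\dd x$. Comparing $f$ with its mean on $B+4re_1$ gives
\[
I(B)\le Cr^{-N}\int_{2r<|z|<8r}\int_B|f(x+z)-f(x)|^p\dd x\dd z.
\]
Let $\rho=2^{-i}r$ with $i\ge0$, and split $z$ into $2^{i+2}$ equal steps. We obtain
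\[
\Big(\frac\rho r\Big)^p\rho^Nj(\rho)\,I(B)\le C\iint_{\{x,y\in9B,\ \rho/2<|x-y|<2\rho\}}|f(x)-f(y)|^p\dd J.
\]
Summing over $i$ and adding the classical Poincar\'e inequality gives
\[
r^{-p}\Big(a+\int_{|z|\le r}|z|^p\dd\pi\Big)I(B)\le C\E_{9B}(f).
\]
By \eqref{scale}, there is $M\ge1$ with $\phi(Mr)\ge2\phi(r)$ for all $r$. Since $\pi(\{|z|>Mr\})\le1/\phi(Mr)$, we have
\[
\frac1{2\phi(r)}\le r^{-p}\Big(a+\int_{|z|\le Mr}|z|^p\dd\pi\Big).
\]
The previous inequality on $MB$, together with $I(B)\le2^pI(MB)$, now gives (PI).
\end{proof}

\end{document}
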